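# Spherical rectangles with angles (3π/2, π/2, 3π/2, π/2): a short proof by nested domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eremenko and Gabrielov determined which conformal moduli occur for spherical quadrilaterals with angles $(3\pi/2,\pi/2,3\pi/2,\pi/2)$, and showed that each occurs once. We give a short, self-contained proof. In a suitably scaled logarithmic coordinate, the quadrilaterals form an increasing family of plane domains, so their moduli are monotone by the length–area principle. No accessory parameter or Schwarz–Christoffel integral is needed.

## 1. Introduction

A *spherical quadrilateral* is an oriented closed disk $Q$ with a metric of curvature $1$ whose boundary consists of four geodesic sides. The sides meet at corners $a_0,a_1,a_2,a_3$, listed in positive order. **Throughout, the angles at these corners are $3\pi/2,\pi/2,3\pi/2,\pi/2$.** Two quadrilaterals are *congruent* if there is an orientation-preserving isometry between them that respects the marked corner $a_0$.

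The *developing map* $f:Q\to\overline{\mathbb C}$ is continuous and, away from the corners, is an orientation-preserving local isometry to the sphere with metric $2|d\zeta|/(1+|\zeta|^2)$. It is unique up to a rotation and sends each side into a great circle. It is not assumed to be injective.

There is a conformal map of $Q$ onto a unique rectangle
$$R=[0,1]\times[0,K]$$
that sends $a_0,a_1,a_2,a_3$ to $0,1,1+iK,iK$. The number $K$ is the *modulus* of $Q$. We identify $Q$ with $R$. The quadrilateral is of the *first type* if $f$ sends the two vertical sides into one great circle, and of the *second type* if it does so for the two horizontal sides.

**Theorem** (Eremenko–Gabrielov [3, Theorem 3]). *Every such quadrilateral is of exactly one type. Up to congruence, the quadrilaterals of each type form one continuous family. There is a constant $K_{\rm crit}\in(0,1)$ such that the modulus maps the first family bijectively onto $(0,K_{\rm crit})$ and the second bijectively onto $(1/K_{\rm crit},\infty)$.*

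### Previous proofs

The proof in [3] first classifies the quadrilaterals geometrically. It then writes $\log f$ as a Schwarz–Christoffel integral with an accessory parameter, which is determined by the vanishing of a regularized elliptic integral. Uniqueness of this parameter is proved by partial fractions and a deformation of the contour. The range of moduli comes from following the parameter to the ends of its interval. The sequel [4] classifies spherical rectangles with arbitrary angles, and refers to [3] for the monotonicity of the modulus in this family.

A second route, pointed out by C.-S. Lin and recorded in [3], passes to a rhombic torus and uses the results of Lin and Wang [5]. These rest on nonlinear PDE and theta-function inequalities. Bergweiler and Eremenko [2] reproved the relevant count of critical points of the Green function using antiholomorphic dynamics. The proof in [3] is the most elementary earlier one that I know.

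### What is new

The theorem is not new, but the proof is. The logarithmic picture is taken from [3]. That paper also rescales the picture to identify the limiting shape, and appeals to domain extension for the inequality $K_{\rm crit}<1$.

The main observation here is that *the rescaled domains are nested, and so are their vertical sides*. This replaces the entire accessory parameter analysis by the few lines of Lemma 2. We also prove the classification directly from the argument principle, and obtain $K_{\rm crit}<0.9$ from the maximum principle.

Besides basic complex analysis, we use only the length–area description of the modulus, stated in Section 4. The proof of the theorem ends in that section. Section 5 is a complement that recovers the exact value of $K_{\rm crit}$ given in [3].

## 2. The models

Write $w=x+iy$. For $h>1$ let
$$Z_h=\{x>0,\ -1<y<h\}\ \cup\ (-i,i)\ \cup\ \{x<0,\ -h<y<1\}.$$
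This domain consists of two half-strips joined along the *gate* $(-i,i)$.

```
                    ih +--------------------
                       |
                       |      right half-strip
   --------------------+ i
                       :
                    -i +--------------------
    left half-strip    |
                       |
   --------------------+ -ih
```

We regard $Z_h$ as a quadrilateral with corners
$$a_0=-i,\qquad a_1=ih,\qquad a_2=i,\qquad a_3=-ih.$$
Its vertical sides are $[i,ih]$ and $[-ih,-i]$. Each of the other two sides is a pair of horizontal rays.

The map
$$w\longmapsto \exp\frac{\pi(w+i)}{h+1}$$
is injective on the closure of $Z_h$, because $2h<2(h+1)$. It sends the vertical sides into the unit circle. The two rays bounding a half-strip are at distance $h+1$, so their images join into one geodesic arc through $0$ or $\infty$.

The closure $Q_h$ of the image is therefore a spherical quadrilateral of the first type with the required angles. It is the union of half of the unit disk and half of its exterior, and it depends continuously on $h$.

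## 3. Classification

Let $n_0,\dots,n_3\in\mathbb R^3$ be normals to the planes of the great circles containing the images of the four sides of $Q$. Consecutive circles are perpendicular, so
$$\operatorname{span}(n_0,n_2)\perp\operatorname{span}(n_1,n_3).$$
In $\mathbb R^3$, one of these spans must be a line. Hence $Q$ is of at least one of the two types.

Reversing the orientation while keeping $a_0$ interchanges the types and replaces $K$ by $1/K$. So it suffices to study the first type.

**Lemma 1.** *Every quadrilateral of the first type is congruent to some $Q_h$.*

*Proof.* Rotate the sphere so that $f$ sends the vertical sides of $R$ into the unit circle. The horizontal sides then go into lines through the origin.

*Step 1: zeros and poles.* The image of a horizontal side moves monotonically along its great circle, and it starts and ends on the unit circle. It must therefore pass through $0$ or $\infty$. Choose points $p$ and $q$ on the open bottom and top sides, respectively, where this happens.

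We show that $f$ has no other zero or pole in $R$ by a standard count (compare [5, §3]). The two reflections at a corner commute, so Schwarz reflection extends $f$ to a meromorphic function on $\mathbb C$. It satisfies
$$f(z+2)=f(z),\qquad f(z+2iK)=cf(z),\qquad |c|=1.$$
Modulo $2$ and $2iK$, its only critical points are $0$ and $1+iK$. At both, the local degree is $3$ and $|f|=1$.

The doubly periodic function $f'/f$ thus has exactly two zeros, both double, and hence exactly four poles. The four distinct points $p,q,-\bar p,-\bar q$ account for all of them. This proves the claim.

*Step 2: the boundary.* Using the rotations $\zeta\mapsto1/\zeta$ and $\zeta\mapsto e^{i\theta}\zeta$, arrange that $f(p)=\infty$ and $f(0)=1$. Let $L=\log f$ on $R\setminus\{p,q\}$, with $L(0)=0$. Follow $L$ as $z$ goes around $\partial R$, passing $p$ and $q$ along small semicircles inside $R$.

- On the bottom side, $L$ runs from $0$ to $+\infty$. It gains $i\pi$ at the simple pole $p$ and returns horizontally to $i\pi$.
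- At the corner of angle $\pi/2$ it turns left, and descends to $i(\pi-t)$ for some $t>0$.
- At the corner of angle $3\pi/2$ it turns right, and runs to $-\infty+i(\pi-t)$. So $q$ is a simple zero of $f$. There $L$ loses $i\pi$, and then returns horizontally to $-it$.
- On the last side it moves along the imaginary axis back to $0$.

*Step 3: the interior.* After cancellation of oppositely directed segments of the imaginary axis, this path is the sum of the positively oriented boundaries of
$$S^+=\{x>0,\ 0<y<\pi\},\qquad S^-=\{x<0,\ -t<y<\pi-t\}.$$
Apply the argument principle to $R$ with small half-disks about $p$ and $q$ removed. As these half-disks shrink, $\operatorname{Re}L$ tends to $+\infty$ and $-\infty$ on them, so they do not affect the count for a fixed value $w$. We find that a value $w\notin i\mathbb R\cup\partial S^+\cup\partial S^-$ is taken once in $\operatorname{int}R$ if $w\in S^+\cup S^-$, and is omitted otherwise.

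Consequently the connected open set $L(\operatorname{int}R)$ contains $S^+\cup S^-$ and lies in its closure. The two half-strips must therefore share a boundary segment, which means that $t<\pi$.

The path is then the boundary of the domain $S^+\cup(0,i(\pi-t))\cup S^-$. By the argument principle, $L$ maps $\operatorname{int}R$ bijectively onto this domain. For $h=(\pi+t)/(\pi-t)$, this domain is $\frac{\pi}{h+1}(Z_h+i)$. Hence $f=e^L$ is a congruence from $Q$ onto $Q_h$. ∎

## 4. The modulus

Let $K(h)$ be the modulus of $Q_h$, which is also that of $Z_h$. Let $\Gamma_h$ be the family of locally rectifiable curves in $Z_h$ joining its two vertical sides. A Borel function $\rho\ge0$ is *admissible* for $\Gamma_h$ if $\int_\gamma\rho\,|dw|\ge1$ for all $\gamma\in\Gamma_h$. The length–area principle [1, Chapter I] says that
$$K(h)=\inf_{\rho\ \text{admissible}}\ \iint_{Z_h}\rho^2\,dx\,dy. \tag{1}$$

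**Lemma 2.** *For $1<h<h'$,*
$$K(h)<K(h')\le\frac{h'-1}{h-1}\,K(h). \tag{2}$$
*Moreover, $K(h)\to0$ as $h\to1$.*

*Proof.* We have $Z_h\subset Z_{h'}$, and the vertical sides of $Z_h$ lie in those of $Z_{h'}$. Thus $\Gamma_h\subset\Gamma_{h'}$. If $\varphi$ maps $Z_{h'}$ conformally onto its rectangle, then $|\varphi'|$ is admissible for $\Gamma_h$. Therefore
$$K(h)\le\operatorname{area}\varphi(Z_h)<\operatorname{area}\varphi(Z_{h'})=K(h').$$

Next let $T:Z_h\to Z_{h'}$ fix the part where $|y|\le1$ and stretch the rest vertically by the factor $\lambda=(h'-1)/(h-1)$. This map does not decrease lengths, and it multiplies areas by at most $\lambda$. If $\rho$ is admissible for $\Gamma_h$, then $\rho\circ T^{-1}$ is admissible for $\Gamma_{h'}$. So (1) gives $K(h')\le\lambda K(h)$.

Finally, for $h<3$ every curve of $\Gamma_h$ crosses the annulus $h-1<|w-i|<2$. Put $\ell=\log\frac2{h-1}$. Taking $\rho=1/(\ell|w-i|)$ on this annulus and $\rho=0$ elsewhere gives $K(h)\le2\pi/\ell$, which tends to $0$ as $h\to1$. ∎

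**Lemma 3.** *For all $h>1$, we have $K(h)\le\pi/(2\operatorname{arccosh}3)<0.9$.*

*Proof.* For $w\in Z_h$, neither $i+w$ nor $i-w$ lies in the closed fourth quadrant. Taking arguments in $(0,3\pi/2)$, we obtain a harmonic function
$$U(w)=\frac{2}{3\pi}\Big(\arg(i+w)+\arg(i-w)-\frac\pi2\Big).$$
One of $i\pm w$ has nonpositive real part, so $U\ge0$. On the open vertical sides the two arguments have limits $\pi/2$ and $3\pi/2$, so $U=1$ there. On the gate both arguments equal $\pi/2$, so $U=1/3$.

Transfer $U$ conformally to the rectangle $R$ of height $K=K(h)$, and compare it with the harmonic function
$$V(\xi+i\eta)=\sin\frac{\pi\eta}{K}\cdot\frac{\cosh\big(\pi(\xi-\frac12)/K\big)}{\cosh\big(\pi/(2K)\big)}.$$
We have $V=0$ on the horizontal sides and $V\le1$ on the vertical sides. By the maximum principle, $V\le U$ in $R$.

The image of the gate joins $0$ to $1+iK$, so it meets the line $\eta=K/2$. At a point of intersection,
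$$\frac1{\cosh(\pi/(2K))}\le V\le U=\frac13 .$$
This is the stated bound. ∎

**Proof of the theorem.** Put $K_{\rm crit}=\sup_hK(h)$. By Lemma 3, $K_{\rm crit}<1$. By Lemma 2, $K(h)$ is continuous and strictly increasing, and tends to $0$ as $h\to1$. It is therefore a homeomorphism of $(1,\infty)$ onto $(0,K_{\rm crit})$.

By Lemma 1, the $Q_h$ are all the quadrilaterals of the first type. Their mirror images are all those of the second type, and the moduli $1/K(h)$ take each value in $(1/K_{\rm crit},\infty)$ once. The two ranges are disjoint, so no quadrilateral is of both types. ∎

## 5. Complement: the value of the constant

The following description of $K_{\rm crit}$ appears in [3], where the equation is quoted from von Koppenfels. We include a direct derivation. Write $\mathbf K(k)$ and $\mathbf E(k)$ for the complete elliptic integrals, and $\mathbf K'(k)=\mathbf K(\sqrt{1-k^2})$.

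**Proposition.** *We have $K_{\rm crit}=\mathbf K'(k)/\mathbf K(k)$, where $k$ is the unique root of $\mathbf K(k)=2\mathbf E(k)$ in $(0,1)$.*

Numerically, $k=0.908908\ldots$ and $K_{\rm crit}=0.709459\ldots$; see [3].

*Proof.* The polygon $Z_\infty=\bigcup_hZ_h$ consists of two quadrants joined along the gate. Regard it as a quadrilateral with $a_0=-i$, $a_2=i$, and with $a_1,a_3$ at its two infinite ends. Let $K$ be its modulus, and let $W$ map the corresponding rectangle $R$ conformally onto it.

As in Lemma 2, $K(h)\le K$. Conversely, $W$ is bounded on $[0,1]\times[\varepsilon,K-\varepsilon]$. For large $h$ it therefore sends all horizontal crosscuts of this smaller rectangle to curves of $\Gamma_h$, and length–area gives $K(h)\ge K-2\varepsilon$. Hence $K=K_{\rm crit}$.

By reflection, $W$ extends to a meromorphic function with
$$W(z+2)=W(z),\qquad W(z+2iK)=W(z)+\text{const}.$$
So $W'$ is doubly periodic. Modulo periods, it has double zeros at $0$ and $1+iK$, double poles at $1$ and $iK$, and no other zeros or poles.

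Choose $k$ with $\mathbf K'/\mathbf K=K$. Put $u=\mathbf Kz$ and $G=\operatorname{sn}\operatorname{dn}/\operatorname{cn}$, using Jacobi's functions of modulus $k$. Comparing zeros and poles shows that $W'(z)$ is a constant multiple of $G(u)^2$. Differentiation gives $G'=G^2+2\operatorname{dn}^2-1$. Therefore
$$W(z)=A\Big(G(u)+\int_0^u\big(1-2\operatorname{dn}^2s\big)\,ds\Big)+B,\qquad A\ne0.$$
Since $W$ has period $2$ and $G$ has period $2\mathbf K$,
$$0=\int_0^{2\mathbf K}\big(1-2\operatorname{dn}^2s\big)\,ds=2\mathbf K-4\mathbf E .$$
The root is unique because $\mathbf K$ increases and $\mathbf E$ decreases with $k$. ∎
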